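\documentclass{amsart}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\mso}{\textsc{mso}\xspace}
\newcommand{\msoplus}{\textsc{mso+}}
\newcommand{\msou}{\textsc{mso+u}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Counting with a Non-Regular $\omega$-Language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche proved that monadic
second-order logic over $\omega$-words becomes undecidable once it has a
predicate for a non-regular language with a neutral letter. Their proof rests
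on two earlier theorems about the logic \msou. We give a short direct proof,
which interprets arithmetic by means of the pigeonhole principle. The
undecidability of \msou is not used, and follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
By B\"uchi's theorem~\cite{Buchi62}, an algorithm can tell which sentences of
monadic second-order logic (\mso) are true in $(\omega,<)$. How much stronger
can the logic be made before this fails? This paper gives a simpler proof of a
general negative answer. We first recall that answer and its known proof.

\paragraph*{Which extensions are undecidable?}
Some additions are harmless, such as a unary predicate for the
factorials~\cite{ElgotRabin66}. Others destroy decidability, such as the
function $n\mapsto 2n$~\cite{Robinson58}. A more delicate case is the bounding
quantifier $\mathsf U Z.\,\varphi(Z)$ of~\cite{Bojanczyk04}, which says that
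arbitrarily large finite sets $Z$ satisfy $\varphi$. The extension of \mso by
this quantifier is called \msou. It was proved undecidable more than ten years
after its introduction~\cite{BPT16}.

One can also add a language $L\subseteq\Sigma^\omega$, where $\Sigma$ is a
finite alphabet. An $\omega$-word over $\Sigma$ is described by a tuple of sets
of positions, one set per letter. The logic \msoplus$L$ has an extra atomic
formula, which says that a tuple of sets describes a word in $L$. A letter
$1\in\Sigma$ is \emph{neutral} for $L$ if
\begin{align*}
w_1 1 w_2 1\cdots\in L \qquad\Leftrightarrow\qquad w_1w_2\cdots\in L
\end{align*}
for all finite words $w_1,w_2,\ldots$ of which infinitely many are nonempty.

\begin{example}\label{ex:K}
Let $K\subseteq\set{a,b,1}^\omega$ consist of the words in which finite factors
without $b$ contain arbitrarily many letters $a$. The letter $1$ is neutral.
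The language is not $\omega$-regular: it has members with infinitely many
letters $b$, but none of these is ultimately periodic.
\end{example}

Our subject is the following theorem of Boja\'nczyk, Kelmendi, Stefa\'nski and
Zetzsche.

\begin{theorem}[{\cite[Theorem 1.4]{BKSZ20}}]\label{thm:main}
Let $L\subseteq\Sigma^\omega$ be a language with a neutral letter. Unless $L$
is definable in \mso, the \msoplus$L$ theory of $(\omega,<)$ is undecidable.
\end{theorem}

\paragraph*{How was it proved?}
The only earlier proof that we know of runs through three papers.
In~\cite{BKSZ20}, a game is used to show that \msoplus$L$ defines the language
\begin{align*}
U=\set{a^{k_1}ba^{k_2}b\cdots : \limsup k_n=\infty}.
\end{align*}
By a theorem of Boja\'nczyk, Daviaud, Guillon, Penelle and
Sreejith~\cite{BDGPS20}, a predicate for $U$ is enough to express the bounding
quantifier. Finally, Boja\'nczyk, Parys and Toru\'nczyk~\cite{BPT16} show that
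this quantifier can count. They analyse ``asymptotic mixes'' of vector
sequences by induction on the dimension, and then encode Minsky machines in
sequences of trees of depth four.

\paragraph*{What is simpler here?}
We count with $L$ itself. A single game, of about the same size as the one
in~\cite{BKSZ20}, compares two numbers. It is analysed by the pigeonhole
principle, and it gives an interpretation of arithmetic. The theorems
of~\cite{BDGPS20} and~\cite{BPT16} thus drop out of the proof, together with
the language $U$, the bounding quantifier, the induction on dimension and the
encoding of machines. We rely only on the following textbook facts.
\begin{itemize}
\item Every finite colouring of the pairs of natural numbers has an infinite
monochromatic set (Ramsey's theorem).
\item The classes of a congruence of finite index on $\Sigma^+$ are regular.
\item A language is definable in \mso if and only if it is $\omega$-regular,
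i.e.~a finite union of sets $CD^\omega$ with $C,D\subseteq\Sigma^+$
regular~\cite{Buchi62}.
\item The first-order theory of $(\set{1,2,\ldots},+,\times)$ is undecidable.
\end{itemize}

Several ideas are inherited. From~\cite{BKSZ20} we take the form of the game,
in which one player writes every finite word infinitely often into long
intervals and the other tries to imitate him. From~\cite{BPT16} we take the
representation of numbers by eventually constant sequences, and the pattern of
quantifiers that compares them. The new step is to apply this pattern directly
to words, and to justify it by the observation that the substitutions which
preserve $L$ are closed under finite unions.

Section~\ref{sec:finite} explains the idea on finite words.
Sections~\ref{sec:safe} and~\ref{sec:proof} contain the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:u} derives two known results about
\msou from it.

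\section{Finite words}
\label{sec:finite}
This section is only motivation. Zetzsche, Kuske and Lohrey~\cite{ZKL17} proved
a counterpart of Theorem~\ref{thm:main} for finite words, by using the
infinitely many Myhill--Nerode classes of a non-regular language as counter
values. Here is one way to count with an equivalence relation $\sim$ of
infinite index. For positive integers $m$ and $n$,
\begin{align}\label{eq:finite}
m\le n\qquad\Leftrightarrow\qquad
\forall x_1,\ldots,x_m\ \ \exists y_1,\ldots,y_n\ \ \forall j\ \ \exists k
\quad x_j\sim y_k.
\end{align}
If $m\le n$, then the second list can copy the first. If $m>n$, then two words
of the first list must be matched with the same word of the second, which is
impossible when the first list consists of pairwise inequivalent words.

For $\omega$-words, the natural equivalences on finite words may have finite
index even if the language is not regular, see~\cite[Section 3]{BKSZ20}. We
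will therefore play infinitely many copies of~\eqref{eq:finite} at once. The
next section provides the substitute for pairwise inequivalent words.

\section{Safe relations for $\omega$-words}
\label{sec:safe}
Fix a language $L\subseteq\Sigma^\omega$. Call a binary relation $R$ on
$\Sigma^+$ \emph{safe} if
\begin{align*}
u_1u_2\cdots\in L\qquad\Leftrightarrow\qquad v_1v_2\cdots\in L
\end{align*}
holds for all sequences of nonempty words such that, for every $n$, either
$u_n=v_n$ or $(u_n,v_n)\in R$.

Subsets and inverses of safe relations are safe. If $R$ and $R'$ are safe, then
so are their union and their composition: first make all the replacements that
use $R$, and then all those that use $R'$. Infinite unions need not be safe.
For the language of Example~\ref{ex:K}, each relation $\set{(b,a^nb)}$ is safe,
but the union over all $n$ is not.

The following lemma plays the part of~\cite[Theorem 3.1 and Lemma 3.2]{BKSZ20}.
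Its proof ends with B\"uchi's classical use of Ramsey's theorem.

\begin{lemma}\label{lem:safe}
If $L$ is not $\omega$-regular and $R$ is safe, then there are nonempty words
$w_1,w_2,\ldots$ such that $(w_j,w_k)\notin R$ for all $j<k$.
\end{lemma}
\begin{proof}
Choose the words greedily. If this gets stuck, then the words chosen so far
form a finite set $F$ such that every $u\in\Sigma^+$ has some $f(u)\in F$ with
$(f(u),u)\in R$. We show that $L$ is then $\omega$-regular.

Write $u\sim v$ if the relation $\set{(u,v)}$ is safe. This is an equivalence
relation, by the closure properties above. It is a congruence, because a factor
$uw$ or $wu$ can be treated as two factors. It contains $R$, so $u\sim f(u)$
for all $u$, and the index is finite. Finally, $\sim$ is itself safe. Indeed,
its restriction $E$ to $F$ is a finite union of safe relations, and $u\sim v$
implies
\begin{align*}
u\ \mathrel{R^{-1}}\ f(u)\ \mathrel{E}\ f(v)\ \mathrel{R}\ v.
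\end{align*}

Given an $\omega$-word, colour each pair of positions $p<q$ by the
$\sim$-class of the factor on $[p,q)$. By Ramsey's theorem, the word belongs to
$CD^\omega$ for some classes $C$ and $D$. Since $\sim$ is safe, each set
$CD^\omega$ is contained in $L$ or disjoint from it. Hence $L$ is a finite
union of such sets, and the classes are regular.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}
From now on, $L$ is not $\omega$-regular and $1$ is neutral for $L$. Membership
in $L$ is not affected by \emph{padding}: for nonempty words $w_n$ and numbers
$k_n\ge 0$,
\begin{align*}
w_1w_2\cdots\in L\qquad\Leftrightarrow\qquad
1^{k_0}w_11^{k_1}w_21^{k_2}\cdots\in L.
\end{align*}
This is because both words become $1^{k_0}w_11^{k_1+1}w_21^{k_2+1}\cdots$ after
inserting infinitely many neutral letters.

A \emph{cell} is a nonempty finite interval of $\omega$. A \emph{block} is a
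nonempty finite set of pairwise disjoint cells. For blocks $A$ and $B$, we
write $|A|$ for the number of cells in $A$, and $A<B$ if all cells of $A$ end
before any cell of $B$ begins. A \emph{family} $\Xx$ is an infinite sequence of
blocks $X_1<X_2<\cdots$. It is \emph{wide} if the lengths of its cells tend to
infinity. When the positions of a cell are labelled by letters, we say that the
cell \emph{holds} $w\in\Sigma^+$ if its labels spell a word in $w1^*$.

Rounds 2--5 of the following game are the four quantifiers
of~\eqref{eq:finite}; compare~\cite[Lemma 2.2]{BPT16}
and~\cite[Definition 4.1]{BKSZ20}.

\begin{definition}[Counting game]
The \emph{counting game} for families $\Xx$ and $\Yy$ has six rounds.
\begin{enumerate}
\item Duplicator picks blocks $A_1<B_1<A_2<B_2<\cdots$, with every $A_i$ from
$\Xx$ and every $B_i$ from $\Yy$.
\item Spoiler labels the positions in the cells of all $A_i$ by letters from
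$\Sigma$.
\item Duplicator does the same for all $B_i$.
\item Spoiler selects a cell $a_i\in A_i$ for every $i$. Let $x_i$ be the word
that it spells.
\item Duplicator selects a cell $b_i\in B_i$ for every $i$. Let $y_i$ be the
word that it spells.
\item Spoiler \emph{overwrites} any set of indices. To overwrite $i$, he picks
a word $z_i$ of the same length as the cell $a_i$, and replaces both $x_i$ and
$y_i$ by $z_i$.
\end{enumerate}
Duplicator wins if, at the end,
\begin{align*}
x_1x_2\cdots\in L\qquad\Leftrightarrow\qquad y_1y_2\cdots\in L.
\end{align*}
We write $\Xx\preceq\Yy$ if she has a winning strategy.
\end{definition}

\begin{lemma}\label{lem:game}
Let $\Xx$ and $\Yy$ be families, with blocks $X_i$ and $Y_i$ respectively.
\begin{enumerate}
\item[(a)] If $\Yy$ is wide and $\liminf|X_i|\le\limsup|Y_i|$, then
$\Xx\preceq\Yy$.
\item[(b)] If $\Xx$ is wide and $\liminf|X_i|>\limsup|Y_i|$, then
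$\Xx\not\preceq\Yy$.
\end{enumerate}
Here the limits may be infinite.
\end{lemma}
\begin{proof}
(a) By the inequality, $\Xx$ has infinitely many blocks $A$ such that
infinitely many blocks of $\Yy$ have at least $|A|$ cells. Duplicator takes
each $A_i$ to be such a block. Since $\Yy$ is wide, she can follow it by a
block $B_i$ with at least $|A_i|$ cells, each of them longer than all cells of
$A_i$. In round 3 she copies the words from the cells of $A_i$ to distinct
cells of $B_i$, filling the remaining positions with neutral letters. In round
5 she selects the copies of the words selected by Spoiler. Whatever is
overwritten, the two resulting $\omega$-words differ only by padding.

(b) Suppose that Duplicator has a winning strategy, and let her follow it. Put
$d=1+\limsup|Y_i|$, which is finite. After round 1 there is some $i_0$ such
that
\begin{align*}
|A_i|\ge d>|B_i|\qquad\text{for all $i\ge i_0$.}
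\end{align*}
In round 2, Spoiler ensures that for every tuple
$(w_1,\ldots,w_d)\in(\Sigma^+)^d$ there are infinitely many $i$ such that the
first $d$ cells of $A_i$ hold $w_1,\ldots,w_d$, in this order. He can do this
because there are countably many tuples and $\Xx$ is wide. Fix Duplicator's
answer in round 3.

We compare $d$ continuations from this position. In \emph{play $j$}, where
$1\le j\le d$, Spoiler selects the $j$-th cell of $A_i$ for all $i\ge i_0$, and
the first cell for $i<i_0$. Let $b_i^j\in B_i$ be the cells that Duplicator
selects in response. Since $|B_i|<d$, every $i\ge i_0$ belongs to one of the
sets
\begin{align*}
I_{jk}=\set{i\ge i_0 : b_i^j=b_i^k}\qquad\text{with $1\le j<k\le d$.}
\end{align*}
Let $R_{jk}$ be the set of pairs $(u,v)$ of nonempty words such that
\begin{align}\label{eq:witness}
\text{$i\in I_{jk}$, the $j$-th cell of $A_i$ holds $u$, and its $k$-th cell
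holds $v$}
\end{align}
is true for infinitely many $i$.

We claim that $R_{jk}$ is safe. Consider nonempty words $u_n,v_n$ such that
$u_n=v_n$ or $(u_n,v_n)\in R_{jk}$ for every $n$. Choose indices
$i_1<i_2<\cdots$ and words $t_1,t_2,\ldots$ as follows.
\begin{itemize}
\item If $u_n\ne v_n$, let $i_n$ satisfy~\eqref{eq:witness} for $(u_n,v_n)$.
Let $t_n$ be the word spelled by the cell $b^j_{i_n}=b^k_{i_n}$.
\item If $u_n=v_n$, let $i_n$ be so large that $u_n$ fits into every cell of
$A_{i_n}$. Let $t_n=u_n$.
\end{itemize}
Spoiler finishes both play $j$ and play $k$ by the same rule. He keeps the
indices $i_n$ of the first kind, overwrites each $i_n$ of the second kind with
a word in $u_n1^*$, and overwrites all other indices with words in $1^+$. Up to
padding, play $j$ then compares $u_1u_2\cdots$ with $t_1t_2\cdots$, and play
$k$ compares $v_1v_2\cdots$ with $t_1t_2\cdots$. Duplicator wins both plays, so
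\begin{align*}
u_1u_2\cdots\in L\quad\Leftrightarrow\quad t_1t_2\cdots\in L
\quad\Leftrightarrow\quad v_1v_2\cdots\in L.
\end{align*}
This proves the claim.

The union $R$ of the finitely many relations $R_{jk}$ is therefore safe.
Lemma~\ref{lem:safe} gives words $w_1,\ldots,w_d$ with $(w_j,w_k)\notin R$ for
all $j<k$. Spoiler has written this tuple into $A_i$ for infinitely many $i$,
and infinitely many of these $i$ lie in the same set $I_{jk}$. Hence
$(w_j,w_k)\in R_{jk}\subseteq R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:definable}
The relation $\preceq$ is definable in \msoplus$L$.
\end{lemma}
\begin{proof}
Encode a family by three sets: the first positions of its cells, the last
positions of its cells, and the first positions of its blocks. In \mso one can
say that three sets encode a family, and that two positions lie in the same
cell or in the same block. Each round of the game now becomes a quantifier over
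a tuple of sets, existential for Duplicator and universal for Spoiler, and the
legality of a move is expressible in \mso. In particular, the move in round 6
is given by a set of cells $a_i$ together with a second labelling of these
cells, which spells the words $z_i$.

For the winning condition, consider two $\omega$-words. If $i$ is overwritten,
then both have $z_i$ in the cell $a_i$. Otherwise, the first has $x_i$ in $a_i$
and the second has $y_i$ in $b_i$. In each word, all remaining positions carry
the neutral letter. These words are \mso-definable from the moves, since $b_i$
is the first selected cell after $a_i$. They are paddings of the final words
$x_1x_2\cdots$ and $y_1y_2\cdots$, so it suffices to apply the predicate for
$L$ to both.
\end{proof}

It remains to interpret arithmetic. Let $S=\set{s_0<s_1<\cdots}$ be an infinite
set of positions. An \emph{$S$-family} is a family whose cells all have the
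form $[s_n,s_{n+1})$. Call $S$ \emph{sparse} if $s_{n+1}-s_n$ tends to
infinity.

\begin{lemma}\label{lem:arithmetic}
Given a first-order sentence $\varphi$ about $(\set{1,2,\ldots},+,\times)$, one
can compute a formula $\hat\varphi(S)$ of \msoplus$L$ which has the same truth
value as $\varphi$ whenever $S$ is sparse.
\end{lemma}
\begin{proof}
Let $S$ be sparse. Then all $S$-families are wide, so by Lemma~\ref{lem:game}
they satisfy
\begin{align*}
\Xx\preceq\Yy\qquad\Leftrightarrow\qquad\liminf|X_i|\le\limsup|Y_i|.
\end{align*}
A \emph{numeral} with \emph{value} $n$ is an $S$-family in which all but
finitely many blocks have exactly $n$ cells. Every positive integer is the
value of a numeral. We make four observations\footnote{The first is Dedekind's
definition of finiteness. A similar test detects unbounded dimension
in~\cite[Section 3.2]{BDGPS20}. The last two follow the classical way of
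obtaining arithmetic from equality of cardinalities, see
e.g.~\cite[Section 3]{Bes13}.}.
\begin{enumerate}
\item[(i)] An $S$-family $\Xx$ is a numeral if and only if there is no
$S$-family $\Yy$ such that $\Xx\preceq\Yy$ and every block of $\Yy$ is a proper
subset of a block of $\Xx$.
\item[(ii)] Numerals $\Xx$ and $\Yy$ have equal values if and only if
$\Xx\preceq\Yy$ and $\Yy\preceq\Xx$.
\item[(iii)] $m+n=k$ if and only if there are numerals $\Xx,\Yy,\Zz$ with
values $m,n,k$ such that every block of $\Zz$ is the disjoint union of a block
of $\Xx$ and a block of $\Yy$.
\item[(iv)] $m\times n=k$ if and only if there are numerals $\Xx,\Yy,\Zz$ with
values $m,n,k$ such that every block of $\Zz$ is a union of blocks of $\Xx$
whose first cells form a block of $\Yy$.
\end{enumerate}
For (i), if $\Xx$ is a numeral with value $n$, then any family of proper
subsets of its blocks has $\limsup|Y_i|<n$. If $\Xx$ is not a numeral, then
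\begin{align*}
1\le\liminf|X_i|\le\limsup|X_i|-1,\qquad\text{where $\infty-1=\infty$.}
\end{align*}
Remove one cell from each block and discard the blocks that become empty.
Infinitely many blocks remain, and they form a family $\Yy$ with
$\Xx\preceq\Yy$. Item (ii) is immediate. For the left-to-right implications in
(iii) and (iv), group the cells $[s_i,s_{i+1})$ into consecutive blocks of $k$
cells, and subdivide these blocks. For the converse implications, count the
cells in a sufficiently late block of $\Zz$.

By Lemma~\ref{lem:definable}, these observations define numerals, as well as
equality, addition and multiplication of their values, by formulas of
\msoplus$L$ with parameter $S$. To obtain $\hat\varphi(S)$, write $\varphi$
using $+$ and $\times$ as ternary relations, let its variables range over
numerals, and substitute these formulas for its atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
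There is no need to define sparseness in the logic. Given a sentence $\varphi$
of arithmetic, consider the following sentence of \msoplus$L$:
\begin{align*}
\text{there is an infinite set $T$ such that $\hat\varphi(S)$ holds for every
infinite $S\subseteq T$.}
\end{align*}
If $\varphi$ is true, then any sparse $T$ is a witness, because its infinite
subsets are sparse. If $\varphi$ is false, then there is no witness, because
every infinite set has a sparse subset. Thus the first-order theory of
arithmetic reduces to the \msoplus$L$ theory of $(\omega,<)$, and the latter is
undecidable.
\end{proof}

\section{The bounding quantifier}
\label{sec:u}
The proof above made no use of \msou. We close by recovering two known results
about this logic. The first was an ingredient of the earlier proof of
Theorem~\ref{thm:main}.

\begin{corollary}[{\cite[Theorem 1.1]{BPT16}}]
The \msou theory of $(\omega,<)$ is undecidable.
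\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} applies to the language $K$ of Example~\ref{ex:K}. This
language is definable in \msou, by saying that there are arbitrarily large
finite sets of $a$-labelled positions with no $b$ between any two of them.
\end{proof}

The second shows that the direct route loses no information about expressive
power.

\begin{corollary}[{\cite[Corollary 4.3]{BKSZ20}}]
If $L$ has a neutral letter and is not $\omega$-regular, then every formula of
\msou is equivalent to a formula of \msoplus$L$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:definable} and induction on formulas, it suffices to show
that $\mathsf UZ.\,\varphi(Z)$ is equivalent to the following statement:
\begin{quote}
for every family $\Xx$ there is a family $\Yy$ with $\Xx\preceq\Yy$ such that,
for each block of $\Yy$, some finite set satisfying $\varphi$ meets all cells
of that block.
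\end{quote}
Suppose that arbitrarily large finite sets satisfy $\varphi$. Having built
blocks $Y_1,\ldots,Y_{i-1}$, take such a set with at least $i^2$ elements
beyond these blocks. Split $i^2$ of these elements into $i$ consecutive groups
of size $i$, and let $Y_i$ consist of the intervals spanned by the groups. The
resulting family $\Yy$ is wide and has $\limsup|Y_i|=\infty$. By
Lemma~\ref{lem:game}(a), it works for every $\Xx$.

Suppose instead that the finite sets satisfying $\varphi$ have at most $n$
elements. Then any $\Yy$ as in the statement has at most $n$ cells per block.
By Lemma~\ref{lem:game}(b), the statement fails for a wide family $\Xx$ with
$n+1$ cells per block.
\end{proof}

\end{document}
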